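\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{euscript}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\tr}{trace}
\newcommand{\Hol}{\EuScript C}
\newcommand{\Gt}{\widetilde G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\begin{document}
\title{A Direct Proof of the Bayesian Holevo Bound:\\
keeping the bias in quantum state estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gill proved that, for arbitrary joint measurements on $N$ copies of a
finite-dimensional quantum system, $N$ times the Bayes risk is
asymptotically at least the prior mean of the Holevo bound. We give a
short, self-contained proof under the same hypotheses and with the same
$1/N$ remainder. It consists of expanding a square, differentiating a
function of one real variable, and integrating by parts. It does not use
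Fisher information, the van Trees inequality, convexity of the set of
information matrices, or a Gaussian limit, and it makes no distinction
between pure and mixed states.
\end{abstract}

\section{Introduction}

Our purpose is to give an elementary proof of the main theorem of
\citet{gill08}, first circulated in 2005. An experimenter holds $N$
quantum systems, each in the state $\rho(\theta)$, and may measure them
jointly in any way in order to estimate a function $\psi(\theta)$. The
bound of \citet{holevo82} limits the accuracy of estimators which are
locally unbiased at a given $\theta$. Bayes estimators are biased, so it
does not apply to them. Gill's theorem says that for large $N$ bias brings
no advantage on average over $\theta$.

To state this, let $\theta\in\mathbb R^p$ and $\psi(\theta)\in\mathbb R^q$
be column vectors, and let $\Gt(\theta)$ be a real positive-definite
$q\times q$ matrix. The risk and the Bayes risk of an estimator
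$\widehat\psi$ are
\[
R^{(N)}(\theta)=\mathbb E_\theta\,
(\widehat\psi-\psi(\theta))^\top\Gt(\theta)(\widehat\psi-\psi(\theta)),
\qquad R^{(N)}(\pi)=\mathbb E_\pi R^{(N)}.
\]
Write $\psi'$ for the $q\times p$ Jacobian and put
$G_0=\psi'^\top\Gt\psi'$. For a regular classical model with Fisher
information $I$, the lower limit of $NR^{(N)}(\pi)$ is at least
$\mathbb E_\pi\tr G_0I^{-1}$ \citep{gilllevit95}. The quantum theorem
replaces $\tr G_0I^{-1}$ by the Holevo bound $\Hol_{G_0}$:
\begin{equation}\label{main}
\liminf_{N\to\infty}NR^{(N)}(\pi)~\ge~\mathbb E_\pi\Hol_{G_0}.
\end{equation}

The original proof has four stages. The Holevo bound for $N$ copies is
quoted from \citet{hm08}. It is rewritten as a lower bound on the inverse
Fisher information of a measurement. This is converted into an upper bound
on the information itself, the \emph{dual Holevo bound}. Finally the van
Trees inequality is applied. The third stage is the hard one, and it cannot
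simply be skipped: if the inverse information of the measurement is used as
the weight in the van Trees inequality, the remainder involves derivatives
of that information, which changes with $N$.

The dual bound is derived from convexity of the set of information matrices
which the Holevo bounds allow. Gill proves this convexity by embedding the
model in that of a completely unknown state, repeatedly reparametrizing the
nuisance parameters, and passing to a limit; the argument is written out
for strictly positive states. \citet{gillguta13} obtain it instead from
attainability of the Holevo bound in a limiting quantum Gaussian model. It
can now also be read off from the description of the Holevo region by
\citet{yt26}, which rests on a separate matrix feasibility theorem. The van
Trees approach to (\ref{main}) is reviewed by \citet{dgg20}. Related
pointwise and minimax bounds follow from quantum local asymptotic normality
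\citep{fy23}.

We avoid the passage to Fisher information, so that there is nothing to
dualize. Instead we show that an estimator with bias $b(\theta)$ satisfies
\begin{equation}\label{pointwise}
NR^{(N)}(\theta)~\ge~\Hol_{G_0}+2\tr(C^\top b')+N\,b^\top\Gt\,b
\end{equation}
at every $\theta$, for a matrix $C(\theta)$ which depends neither on $N$
nor on the measurement and estimator. One integration by parts then gives
(\ref{main}).

Several ingredients are old. Averaging a biased information inequality over
a prior is a classical method \citep{bg90,be09}, used with the Helstrom
bound by \citet{ly16}; the same integration by parts underlies the van
Trees inequality. Fact~\ref{onecopy} below is Holevo's covariance
inequality together with the reduction to one copy of \citet{hm08}, a
quantum version of the projection of \citet{hajek68}. We prove both at
once, without assuming unbiasedness. The matrix $C$, and the use of
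convexity of the map $Z$ defined below, come from \citet{gill08}. What
appears to be new is the first-variation argument of Fact~\ref{tangent},
which replaces Gill's convexity theorem and tangent-plane construction, and
the resulting inequality (\ref{pointwise}).

Section~2 proves the two facts, Section~3 states and proves the theorem,
and Section~4 gives an example. The appendix checks two points about the
meaning of the hypotheses.

\section{Quantum statistics: the i.i.d.\ model with bias allowed}

\paragraph{States and measurements.}
The state $\rho(\theta)$ is a non-negative $d\times d$ complex matrix of
trace one, continuously differentiable in $\theta$. Nothing is assumed
about its rank. A measurement on $N$ copies followed by an estimator,
possibly randomized, amounts to a measure $M$ on $\mathbb R^q$ whose values
are non-negative matrices on $(\mathbb C^d)^{\otimes N}$, with
$M(\mathbb R^q)=\one$. The estimate has distribution
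$\tr\bigl(\rho(\theta)^{\otimes N}M(\dd y)\bigr)$. If the estimator is
bounded, we write $m(\theta)$ for its mean and $\Sigma(\theta)$ for its
covariance matrix. The mean is a polynomial in the entries of
$\rho(\theta)$, so it is continuously differentiable.

\paragraph{The Holevo bound.}
Fix $\theta$ for the rest of this section. For a column
$X=(X_1,\dots,X_k)^\top$ of self-adjoint $d\times d$ matrices, define a
self-adjoint $k\times k$ matrix $Z(X)$ and a real $k\times p$ matrix $D(X)$
by
\[
Z(X)_{jl}=\tr(\rho X_jX_l),\qquad D(X)_{ji}=\tr\bigl((\partial_i\rho)X_j\bigr).
\]
Call $(X,V)$ a \emph{pair} of size $k$ if $V$ is real symmetric and
$V\ge Z(X)$. Pairs have two immediate properties.
\begin{itemize}
\item[(a)] The pairs of size $k$ form a convex set. Indeed, for
$c\in\mathbb C^k$ the number $c^*Z(X)c$ is the squared Hilbert--Schmidt
norm of $\sum_jc_jX_j\rho^{1/2}$, which is convex in $X$.
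\item[(b)] If $(X,V)$ is a pair and $A$ is a real matrix with $k$ columns,
then $(AX,AVA^\top)$ is a pair, and $D(AX)=AD(X)$.
\end{itemize}
For a real positive-definite $p\times p$ matrix $G$, the Holevo bound is
\begin{equation}\label{holevo}
\Hol_G=\min\{\tr GV:\ (X,V)\text{ a pair of size $p$},\ D(X)=\one\}.
\end{equation}
Like Gill, we assume throughout that the constraint can be met; this means
that the $\partial_i\rho$ are linearly independent. The minimum is
attained: $Z(X)$ depends only on $X\rho^{1/2}$, which under the constraint
ranges over an affine space, and a bound on $\tr GV$ confines
$(X\rho^{1/2},V)$ to a compact set.

\paragraph{Estimators give pairs.}
The first fact is the only place where measurements enter.

\begin{fact}\label{onecopy}
For every bounded estimator on $N$ copies there is a pair $(X,N\Sigma)$ of
size $q$ with $D(X)=m'$.
\end{fact}

\begin{proof}
Put $\rho_N=\rho^{\otimes N}$ and $T_j=\int(y_j-m_j)M(\dd y)$, so that
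$\tr\rho_NT_j=0$. For a $d\times d$ matrix $A$ put
\[
\Lambda(A)=\sum_{n=1}^N\rho^{\otimes(n-1)}\otimes A\otimes\rho^{\otimes(N-n)}.
\]
The functional $A\mapsto\tr\Lambda(A)T_j$ is linear, and real on
self-adjoint $A$. Hence there is a self-adjoint $X_j$ with
\begin{equation}\label{defX}
\tr AX_j=\tr\Lambda(A)T_j\qquad\text{for all }A.
\end{equation}
Taking $A=\rho$ gives $\tr\rho X_j=0$. Taking $A=\partial_i\rho$, for which
$\Lambda(A)=\partial_i\rho_N$ has trace zero, gives $D(X)=m'$.

Given $c\in\mathbb C^q$, write
\[
f(y)=\sum_jc_j(y_j-m_j),\qquad T=\sum_jc_jT_j,\qquad Y=\sum_jc_jX_j,
\]
and $z=\tr\rho Y^*Y=c^*Z(X)c$. Let $S=N^{-1}\sum_nY^{(n)}$, where $Y^{(n)}$
is $Y$ acting on the $n$th copy. Since $\tr\rho Y=0$, we have
$\tr\rho_NS^*S=z/N$. Since $\rho_NS^*=\Lambda(\rho Y^*)/N$, equation
(\ref{defX}) gives $\tr\rho_NS^*T=z/N$ as well. Positivity of $M$ now
yields
\begin{align*}
0&\le\int\tr\Bigl(\rho_N\,(f(y)\one-S)^*\,M(\dd y)\,(f(y)\one-S)\Bigr)\\
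&=c^*\Sigma c-2\,\mathrm{Re}\tr\rho_NS^*T+\tr\rho_NS^*S
~=~c^*\Sigma c-z/N.
\end{align*}
Thus $N\Sigma\ge Z(X)$.
\end{proof}

\paragraph{Violating the constraint.}
The second fact bounds what can be gained in (\ref{holevo}) by allowing
$D(X)\ne\one$.

\begin{fact}\label{tangent}
Let $(X_0,V_0)$ attain the minimum in (\ref{holevo}). Then every pair
$(X,V)$ of size $p$ satisfies
\[
\tr GV~\ge~\Hol_G+2\tr\bigl(G\,(D(X)-\one)\,V_0\bigr).
\]
\end{fact}

\begin{proof}
Put $B=D(X)-\one$. For $0\le t\le1$,
$(X_t,V_t)=(1-t)(X_0,V_0)+t(X,V)$ is a pair by (a), and $D(X_t)=\one+tB$.
For small $t$ let $A_t=(\one+tB)^{-1}$. By (b), the pair
$(A_tX_t,A_tV_tA_t^\top)$ meets the constraint in (\ref{holevo}). So
$\tr GA_tV_tA_t^\top\ge\Hol_G$, with equality at $t=0$. The right
derivative at $0$ is therefore non-negative, and it equals
\[
\tr G\,(V-V_0-BV_0-V_0B^\top)=\tr GV-\Hol_G-2\tr GBV_0.\qedhere
\]
\end{proof}

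\section{The Bayesian information bound}

Let $V_0(\theta)$ be the minimizing matrix in (\ref{holevo}) for
$G=G_0(\theta)$. Following Gill, define
\begin{equation}\label{defJ}
C=\Gt\psi'V_0,\qquad
\EuScript J(\pi)=\mathbb E_\pi\,
\frac{(C\pi)'^\top\,\Gt^{-1}\,(C\pi)'}{\pi^2},
\end{equation}
where $(C\pi)'$ is the column with entries
$\sum_i\partial_i(C_{ji}\pi)$. To call $\EuScript J(\pi)$ finite
presupposes that this divergence exists. It is enough for us that it exists
in the weak sense on $\{\pi>0\}$.

\begin{theorem}[{\citealp[Theorem~1]{gill08}}]\label{thm}
Let $\Theta_0\subset\mathbb R^p$ be compact with piecewise smooth boundary.
Let $\rho$, $\psi$ and the prior density $\pi$ be continuously
differentiable on $\Theta_0$, with $\pi$ zero on the boundary. Let $\Gt$ be
continuous, let $\Gt$ and $G_0=\psi'^\top\Gt\psi'$ be positive-definite,
and suppose that $\EuScript J(\pi)$ is finite. Then every measurement and
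estimator on $N$ copies satisfies
\begin{equation}\label{finite}
NR^{(N)}(\pi)~\ge~\mathbb E_\pi\Hol_{G_0}-\frac{\EuScript J(\pi)}{N}.
\end{equation}
In particular, (\ref{main}) holds for every sequence of measurements and
estimators.
\end{theorem}

\begin{proof}
By compactness, every estimate outside a sufficiently large ball has
greater loss than the estimate $0$, for all $\theta\in\Theta_0$. Replacing
such estimates by $0$, we may assume that the estimator is bounded. Its
bias $b=m-\psi$ is then continuously differentiable, and
\[
R^{(N)}(\theta)=\tr\Gt\Sigma+b^\top\Gt\,b.
\]

Fix $\theta$ and put $P=G_0^{-1}\psi'^\top\Gt$. Then $P\psi'=\one$, and
$P^\top G_0P\le\Gt$ because $\Gt^{1/2}\psi'G_0^{-1}\psi'^\top\Gt^{1/2}$ is
an orthogonal projection. By Fact~\ref{onecopy} and (b), there is a pair
$(PX,NP\Sigma P^\top)$ with $D(PX)=Pm'=\one+Pb'$. Fact~\ref{tangent} gives
\[
N\tr\Gt\Sigma~\ge~N\tr G_0P\Sigma P^\top~\ge~\Hol_{G_0}+2\tr(G_0Pb'V_0).
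\]
Since $V_0G_0P=C^\top$, this proves (\ref{pointwise}).

Now average over $\theta$, writing $s=(C\pi)'/\pi$. As $\pi$ vanishes on
the boundary, integration by parts gives
\begin{equation}\label{parts}
\mathbb E_\pi\tr(C^\top b')=-\mathbb E_\pi\,b^\top s.
\end{equation}
Completing the square in $b$, we obtain
\[
NR^{(N)}(\pi)~\ge~\mathbb E_\pi\Hol_{G_0}
+\mathbb E_\pi\bigl(N\,b^\top\Gt\,b-2\,b^\top s\bigr)
~\ge~\mathbb E_\pi\Hol_{G_0}-\frac1N\,\mathbb E_\pi\,s^\top\Gt^{-1}s,
\]
which is (\ref{finite}).
\end{proof}

For continuously differentiable $C$, equation (\ref{parts}) is just the
divergence theorem. The routine extension to a weak divergence is in the
appendix.

\section{An example: the Bloch vector ($d=2$, $p=3$)}

We illustrate the quantities in the theorem. Let
$\rho(\theta)=\frac12(\one+\sum_j\theta_j\sigma_j)$ on the closed unit
ball, where the $\sigma_j$ are the Pauli matrices. Take
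$\psi(\theta)=\theta$ and $\Gt=\one$, and write $\theta=ru$ with $\|u\|=1$.

The constraint in (\ref{holevo}) forces $X_j=\sigma_j+a_j\one$, and $Z(X)$
is smallest when $a_j=-\theta_j$. Then $Z(X)=\one-\theta\theta^\top+F$,
where $F$ is purely imaginary, kills $u$, and has eigenvalues $0,r,-r$. A
real symmetric matrix which dominates $F$ also dominates its complex
conjugate $-F$, so has trace at least $2r$. The matrix $r(\one-uu^\top)$
attains this. Hence
\[
C=V_0=\one-\theta\theta^\top+r(\one-uu^\top),\qquad
\Hol_{\one}=3+2r-r^2,
\]
in agreement with \citet{hm08}. Here $C$ is Lipschitz but not
differentiable at the origin, so it is useful to allow a weak divergence.

The divergence of $C$ is $-(2+4r)u$, and $Cu=(1-r^2)u$. For a prior
proportional to $(1-r^2)^\alpha$ with $\alpha\ge1$, it follows that
$s=-2(1+(\alpha+2)r)u$. So for every $N$, every measurement and every
estimator,
\[
N\,\mathbb E_\pi\mathbb E_\theta\|\widehat\theta-\theta\|^2~\ge~
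\mathbb E_\pi(3+2r-r^2)-\frac{4(\alpha+3)^2}{N}.
\]

\section*{Appendix: two points of definition}

\paragraph{The matrix $V_0$.}
Gill specifies $V_0$ as the unique minimizer of $\tr GV$ over the set
$\EuScript V$ of real positive-definite $V$ which satisfy
$\tr G_1V\ge\Hol_{G_1}$ for all positive-definite $G_1$; the minimum is
$\Hol_G$. We check that this is our $V_0$, so that the two definitions of
$\EuScript J(\pi)$ agree.

Let $V\in\EuScript V$, and let $A$ be real and invertible. If $(X,W)$ is a
pair with $D(X)=\one$, then Fact~\ref{tangent} applies to $(AX,AWA^\top)$.
Minimizing over such pairs gives the second inequality in
\begin{equation}\label{dual}
\tr GAVA^\top~\ge~\Hol_{A^\top GA}~\ge~2\tr GAV_0-\Hol_G.
\end{equation}
If $\tr GV=\Hol_G$, the outer terms are equal at $A=\one$, so their
gradients in $A$ agree there. Thus $GV=GV_0$, that is, $V=V_0$.
Incidentally, the choice $A=V_0V^{-1}$ in (\ref{dual}) gives
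$\tr(V_0GV_0\,V^{-1})\le\Hol_G$. This recovers Gill's dual Holevo bound
with weight $V_0GV_0$, although we have not needed it.

\paragraph{The weak divergence.}
We verify (\ref{parts}) when $(C\pi)'$ exists only weakly on the open set
$U=\{\pi>0\}$. It is integrable on $U$, by the Cauchy--Schwarz inequality
and the finiteness of $\EuScript J(\pi)$. Also $C$ is bounded. Indeed, the
basis $X(\theta)$ dual to the $\partial_i\rho$ in their real span is
continuous in $\theta$, and the pair $(X,(\tr Z(X))\one)$ meets the
constraint in (\ref{holevo}). So $\tr G_0V_0$, and hence $V_0$, is bounded
on $\Theta_0$.

Take a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. Since $\pi$ is zero on the boundary of $\Theta_0$, the
continuously differentiable function $\chi(\pi/\epsilon)\,b$ has compact
support in $U$. By the definition of the weak divergence,
\[
-\int_U\chi(\pi/\epsilon)\,b^\top(C\pi)'
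=\int_U\chi(\pi/\epsilon)\,\pi\tr(C^\top b')
+\int_U\frac\pi\epsilon\,\chi'(\pi/\epsilon)\,b^\top C\,\nabla\pi.
\]
The last integrand is bounded uniformly in $\epsilon$, and tends to zero at
each point of $U$ as $\epsilon\to0$. Dominated convergence gives
(\ref{parts}).

\end{document}
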